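\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ba}{\overline{a}}
\newcommand{\bb}{\overline{b}}

\begin{document}

\title{Connection between the black-hole ringdown waveform and the deflection of light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong-deflection parameters $u_m$ and $\ba$ of a static, spherically symmetric black hole are known to give its eikonal quasinormal frequencies. This Letter shows that lensing gives the whole signal. At large multipole number $l$, the response to a short pulse is an explicit function of the deflection angle, from the prompt reflection through the ringdown. We prove that the relative error is $O(\ln l/l)$ for times up to any fixed multiple of $\ln l$. It follows that the remaining lens parameter $\bb$ fixes the amplitudes of the overtones. We also express the first post-eikonal correction to the frequencies through the deflection angle, and show that the relativistic images alone cannot determine it.
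\end{abstract}

A black hole can be probed by the waves with which it answers a perturbation and by the light that it deflects. Both probes are sensitive to the photon sphere, so one may ask how much of the first can be predicted from the second.

The wave response is usually described by quasinormal modes (QNMs) \cite{review}. In the eikonal limit their frequencies are
\be
\omega_n=\Omega_m L-i\left(n+\tfrac12\right)\lambda,\qquad L=l+\tfrac12 , \label{eik}
\ee
where $\Omega_m$ and $\lambda$ are the angular velocity and the Lyapunov exponent of the circular light orbit \cite{Goebel,Cardoso}. Light that passes close to this orbit is described by three parameters, $u_m$, $\ba$ and $\bb$ \cite{Bozza}. Following a suggestion of D\'ecanini and Folacci \cite{DF}, Stefanov, Yazadjiev and Gyulchev \cite{SYG} found that, in units with $c=1$,
\be
\Omega_m=\frac{1}{u_m},\qquad \lambda=\frac{1}{u_m\ba}. \label{SYG}
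\ee
These relations have been extended to rotating spacetimes and written in terms of local curvature \cite{WeiLiu,Igata}. Raffaelli \cite{Raffaelli} derived them from wave scattering, and remarked that the constant $\bb$ did not seem to be linked to any QNM quantity. All these results concern the leading-order frequencies. Higher orders are known in terms of the metric \cite{IW,DO1,Ghosh}.

The closest earlier work on the signal itself is that of Dolan and Ottewill \cite{DO2}. For the Schwarzschild black hole they computed the large-$l$ excitation factors, summed the overtones, and recovered approximately the singularities of the Green function on the light cone. They pointed out that the summation is not rigorous. A similar analysis exists for the Kerr metric \cite{Yang}. For Schr\"odinger operators, Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ1} expressed the residues at barrier-top resonances through classical trajectories and gave a resonance expansion for late times. Here we obtain a single formula for early and late times, Eq.~(\ref{main}), whose only input is the deflection angle. It contains (\ref{SYG}), supplies the missing role of $\bb$, and gives a proved range of validity for the sum over overtones. We then carry (\ref{SYG}) one order further in $1/L$.

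We write the metric as
\be
ds^2=A(x)dt^2-B(x)dx^2-C(x)\left(d\theta^2+\sin^2\theta\, d\varphi^2\right)
\ee
and use the tortoise coordinate $y$, with $dy=\sqrt{B/A}\,dx$, which runs over the real line. The perturbations are assumed to obey
\be
\psi_{yy}+\left[\omega^2-L^2W(y)-U(y)\right]\psi=0,\qquad W=A/C, \label{master}
\ee
with $U$ real and independent of $l$. This covers the Maxwell field, for which $U=-W/4$, the massless scalar field and the Regge--Wheeler equation. It excludes theories in which gravitational waves do not follow null geodesics \cite{KS}.

We make two assumptions. First, $W$ and $U$ are smooth, and they and all their derivatives are $O(y^{-2})$ as $y\to\pm\infty$. Second, the only critical point of $W$ is a nondegenerate maximum $y_m$, the photon sphere, near which $W$ and $U$ are analytic. With $W_j$ the $j$-th derivative at $y_m$, one has $\Omega_m^2=W_m=u_m^{-2}$ and $\lambda^2=-W_2/2W_m$.

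Consider first a light ray with impact parameter $u=1/k>u_m$ and turning point $y_0$. Its radial action is
\be
S(k)=2\lim_{Y\to\infty}\left[\int_{y_0}^{Y}\sqrt{k^2-W}\,dy-kY\right].
\ee
If the ray enters at advanced time $t+y=0$, it leaves at retarded time $t-y=T$ with deflection angle $\alpha$, where
\be
T=S'(k),\qquad \alpha+\pi=kS'(k)-S(k). \label{legendre}
\ee
Hence $dT=u\,d\alpha$ and $S''(k)=-u^3\alpha'(u)$. In the strong deflection limit \cite{Bozza},
\be
\alpha=-(\ba+\ba_1\epsilon)\ln\epsilon+\bb+O(\epsilon),\qquad \epsilon=\frac{u}{u_m}-1, \label{SDL}
\ee
where we have kept the next logarithmic coefficient $\ba_1$. The additive constant in $y$ only shifts the origin of retarded time. We fix it by requiring $T-u_m\alpha\to0$ as $u\to u_m$, so that
\be
T(u)=u\,\alpha(u)-\int_{u_m}^{u}\alpha(u')\,du' . \label{T}
\ee

We turn now to the waves. The reflection amplitude $\R_l(\omega)$ is defined by the solution of (\ref{master}) that is ingoing at the horizon and behaves as $e^{-i\omega y}+\R_l e^{i\omega y}$ at infinity. Send in a pulse, centred on $t+y=0$, with spectrum $\chi(L/\omega)$. Here $\chi$ is any smooth function with compact support in an interval $0<u_1<u<u_2$ that contains $u_m$. The signal that returns at retarded time $\tau$ is
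\be
\Psi_l(\tau)=\frac{1}{2\pi}\int\chi(L/\omega)\,\R_l(\omega)\,e^{-i\omega\tau}d\omega . \label{signal}
\ee
We suppose that $\alpha'<0$ on $(u_m,u_2]$, which is automatic if $u_2$ is close to $u_m$. For each $\tau\ge T(u_2)$ there is then exactly one ray with $T(u)=\tau$. Our main result is that, with $u$ the impact parameter of this ray, and for every $N$,
\be
\begin{split}
\Psi_l(\tau)={}&\sqrt{\frac{L}{2\pi u^3|\alpha'(u)|}}\;e^{-iL[\alpha(u)+\pi]-i\pi/4}\\
&\times\left[\chi(u)+O\!\left(\frac{1+|\tau|}{L}\right)\right]+O(L^{-N}),
\end{split}\label{main}
\ee
while $\Psi_l=O(L^{-N})$ for $\tau<T(u_2)$. The constants in the error terms depend on $W$, $U$, $\chi$ and $N$, but not on $\tau$ or $L$.

Thus the phase of the signal is $L$ times the angle swept by the ray that is arriving at that moment. The envelope is set by $|\alpha'|^{-1}$, the factor that governs the magnification of an image, and at late times it is of order $\sqrt L\,e^{-\lambda\tau/2}$. Since $N$ is arbitrary, the error relative to the envelope is $O(\ln L/L)$ for $\tau$ up to any fixed multiple of $\ln L$.

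At fixed $\tau$, Eq.~(\ref{main}) is what ordinary semiclassical scattering \cite{FW} suggests. The ringdown, however, takes place at $\tau\gtrsim\lambda^{-1}\ln L$. There $u-u_m$ is smaller than a wavelength, and the ray approximation to $\R_l$ is wrong by an amount of order one. The point of (\ref{main}) is that it holds nevertheless. Related long-time estimates for WKB states near unstable orbits are known in quantum chaos \cite{NZ}.

To prove (\ref{main}), put $h=1/L$ and $\omega=Lk$, and allow $L$ to be any large real number. All series in $h$ are truncated at a high order $J$. We call an error negligible if it is uniformly $O(h^p)$, with $p\to\infty$ as $J\to\infty$.

We use two standard facts of WKB theory \cite{Olver}. On a half-line without turning points, a solution that is a pure travelling wave at infinity equals $\exp(\pm iL\int\sqrt{k^2-W}dy)$ times a series in $h$ with coefficients smooth in $y$ and $k$. The error is negligible together with its $y$ derivative, and the same holds for Weber's equation below. Further, on compact sets of $k$ that avoid $\Omega_m$, the amplitude $\R_l$ is negligible for $k>\Omega_m$, whereas for $k<\Omega_m$
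\be
\R_l=-i\,e^{iLS(k)}\left[1+h\,r_1(k)+\dots\right], \label{WKB}
\ee
with smooth coefficients and a negligible error.

If $\chi$ vanishes near $u_m$, then (\ref{main}) follows from (\ref{legendre}), (\ref{WKB}) and the method of stationary phase. By linearity, it remains to treat a $\chi$ supported in as small a neighbourhood of $u_m$ as we please. This takes three steps.

The first step is to map (\ref{master}) near $y_m$ onto Weber's equation
\be
w_{\xi\xi}+L^2(\xi^2+2\nu)\,w=0. \label{weber}
\ee
The idea is classical \cite{MG,CdVP}. We give the construction because we need it to all orders and uniformly in $k$. The function $\tilde\psi=\xi_y^{-1/2}w(\xi(y))$ solves (\ref{master}), with a negligible change of the potential, if
\be
\xi_y^2(\xi^2+2\nu)+\tfrac12h^2\{\xi,y\}=k^2-W-h^2U \label{liouville}
\ee
up to a negligible error. Here $\{\xi,y\}$ is the Schwarzian derivative. We look for $\xi=\sum h^{2j}\xi_j(y,k)$ and $\nu=\sum h^{2j}\nu_j(k)$.

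Define an analytic coordinate $\zeta$ by $\zeta\zeta_y={\rm sgn}(y-y_m)\sqrt{W_m-W}$, with $\zeta=0$ and $\zeta_y=\sqrt{\Omega_m\lambda}$ at $y_m$. At lowest order (\ref{liouville}) reads
\be
(\partial_\zeta\xi_0)^2(\xi_0^2+2\nu_0)=\zeta^2+(k^2-\Omega_m^2)\,y_\zeta^2 . \label{lowest}
\ee
For $k=\Omega_m$ it is solved by $\xi_0=\zeta$, $\nu_0=0$. The linearization of the left side at this solution is
\be
(g,\gamma)\mapsto 2\zeta\,(\zeta g)_\zeta+2\gamma . \label{lin}
\ee
On a small disc, let $g$ be holomorphic with bounded derivative and let $\gamma$ be a constant. Then (\ref{lin}) is an isomorphism onto the bounded holomorphic functions $H$. Its inverse is
\[
\gamma=\tfrac12H(0),\qquad g=\frac{1}{2\zeta}\int_0^\zeta\frac{H(\zeta')-H(0)}{\zeta'}\,d\zeta',
\]
which is bounded by the maximum principle.

The implicit function theorem now gives $\xi_0$ and $\nu_0$, analytic in $k$ near $\Omega_m$ and, by uniqueness, real for real arguments. Setting $\zeta=0$ in the $k$ derivative of (\ref{lowest}) gives $\nu_0'(\Omega_m)=1/\lambda$. Each higher pair $(\xi_j,\nu_j)$ obeys the equation linearized at $(\xi_0,\nu_0)$, with a source built from lower orders. That equation is also invertible for $k$ near $\Omega_m$. Shrinking the disc and the range of $k$ finitely many times, we solve (\ref{liouville}) on an interval $I=[y_m-\rho,y_m+\rho]$. We may assume that $W_{yy}<0$ on $I$, and that $|k-\Omega_m|$ is so small that there are no turning points with $|y-y_m|\ge\rho/2$.

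The second step is to compute $\R_l$. Equation (\ref{weber}) has the solution
\[
\int_0^\infty s^{-1/2-iL\nu}\exp\left[iL\left(\tfrac12\xi^2-\xi s+\tfrac14s^2\right)\right]ds .
\]
As $\xi\to-\infty$ only the endpoint $s=0$ contributes, and it gives a left-moving wave. As $\xi\to+\infty$ the endpoint gives a multiple of $w_+$ and the stationary point $s=2\xi$ a multiple of $w_-$, where $w_\pm\sim\xi^{-1/2\pm iL\nu}e^{\pm iL\xi^2/2}$. The solution is therefore proportional to $w=w_-+\R_0w_+$, with
\be
\R_0=2^{iL\nu}e^{-i\pi/4}\sqrt{\frac{L}{2\pi}}\int_0^\infty s^{-1/2-iL\nu}e^{-iLs}ds . \label{R0}
\ee
We use this $w$ in $\tilde\psi$, and compare it with the exact solution $\psi=f_-+\R_lf_+$, where $f_\pm\sim e^{\pm i\omega y}$ at infinity.

Both $\psi$ and $w$ are $O(L)$ on $I$. To see this, write either equation as $\psi''+Q\psi=0$, where $Q$ is convex. By flux conservation and the WKB expansion, $\psi=O(1)$ and $\psi'=O(L)$ at the ends of the interval. The quantity $|\psi'|^2+Q|\psi|^2$ has derivative $Q'|\psi|^2$, so it is largest at an end and is at most of order $L^2$. Where $Q\ge0$ this gives $\psi'=O(L)$, and so $\psi=O(L)$. Where $Q<0$ the function $|\psi|^2$ is convex, so the bound holds there too. Consequently the Wronskian of $\psi$ and $\tilde\psi$ is constant on $I$ up to a negligible error.

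The transport equations determine a WKB series with a given direction of propagation up to a factor independent of $y$. Near the left end of $I$ both $\psi$ and $\tilde\psi$ are left-moving, so their Wronskian is negligible. Near the right end, for the same reason, $\xi_y^{-1/2}w_\pm=d_\pm f_\pm$ up to negligible errors. Here $d_-=d_+^*$, and $d_+$ is a phase $e^{iL\times{\rm smooth}}$ times a series in $h$ with smooth coefficients and nonzero leading term. The Wronskian at that end is $2i\omega(d_+\R_0-d_-\R_l)$. Hence, up to a negligible error,
\be
\R_l=\sqrt{\frac{L}{2\pi}}\;P(k,h)\,e^{iL\Theta(k)}\int_0^\infty s^{-1/2-iL\nu(k,h)}e^{-iLs}ds, \label{uniform}
\ee
where $P$ and the real function $\Theta$ are smooth across $k=\Omega_m$.

The integral in (\ref{uniform}) equals $\Gamma(\frac12-iL\nu)(iL)^{-1/2+iL\nu}$. For fixed $k<\Omega_m$ we apply Stirling's formula and compare with (\ref{WKB}) for all large real $L$. This gives
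\be
P(k,0)=e^{-i\pi/4},\qquad S=\Theta+\nu_0-\nu_0\ln(-\nu_0). \label{ident}
\ee
Together with (\ref{legendre}), it shows that
\be
\alpha=-(k\nu_0'-\nu_0)\ln\epsilon+(\hbox{a smooth function of }\epsilon). \label{structure}
\ee
In particular (\ref{SDL}) holds and may be differentiated, and $\ba=\Omega_m/\lambda$, as in (\ref{SYG}).

The third step is the Fourier transform (\ref{signal}). We take $\nu$ as the integration variable, so that $k=\kappa(\nu)+O(h^2)$, where $\kappa$ is the inverse of $\nu_0$. Fix $\delta_0$ such that $|\kappa'-\lambda|\le\lambda/4$ for $|\nu|\le\delta_0$, and let the support of $\chi$ correspond to $|\nu|<\delta$ with $\delta\ll\delta_0$. For $s\ge2\delta$ the phase $-\nu\ln s-s$ in (\ref{uniform}) has derivative at most $-1/2$. We may therefore insert, with negligible error, a smooth cutoff that equals one for $s\le2\delta$ and zero for $s\ge3\delta$. With $s=e^{-\sigma}$ we obtain
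\begin{align}
\Psi_l&=\left(\frac{L}{2\pi}\right)^{3/2}\iint e^{-\sigma/2}\,G\,e^{iLF}d\nu\,d\sigma, \label{double}\\
F&=\Theta(\kappa(\nu))-\kappa(\nu)\tau+\nu\sigma-e^{-\sigma}. \nonumber
\end{align}
The amplitude $G$ contains the cutoff, so it vanishes unless $\sigma\ge\sigma_0=-\ln3\delta$. It also contains the factors that come from $k-\kappa=O(h^2)$. Thus its $j$-th derivatives in $\nu$ are $O((1+h|\tau|)^j)$. Where the cutoff equals one and $\nu<0$,
\[
G=e^{-i\pi/4}\chi\,\kappa'+O\big(h(1+|\tau|)\big).
\]

We have $F_\nu=\sigma-\kappa'\tau+O(1)$, and $\sigma_0$ can be made as large as we wish. Outside the range $\lambda\tau/2\le\sigma\le2\lambda\tau$, therefore, $|F_\nu|$ is at least a constant times $\sigma+|\tau|$. Each integration by parts in $\nu$ gains a factor $O(h)$ there, uniformly in $\tau$. So we may also cut off smoothly to $\lambda\tau/3\le\sigma\le3\lambda\tau$.

For $\tau<\sigma_0/3\lambda$ nothing is left, and $\chi(u)$ in (\ref{main}) vanishes as well. For $\tau>L$ what is left is exponentially small, and so is the envelope in (\ref{main}). In the remaining range $\tau$ is large. We put $\sigma=\tau v$ and $F=\tau f$, with
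\be
f=\tau^{-1}\Theta(\kappa(\nu))-\kappa(\nu)+\nu v-\tau^{-1}e^{-\tau v}.
\ee
On the rectangle $|\nu|\le\delta_0$, $\lambda/3\le v\le3\lambda$, all derivatives of $f$ are bounded uniformly in $\tau$. Moreover $f_{\nu v}=1$, while $f_{vv}=-\tau e^{-\tau v}$ is small. The average of the Hessian along any segment is thus uniformly invertible. It follows that $f$ has at most one critical point, and that $|\nabla f|$ is at least a constant times the distance from it.

To locate this point, note that $F_\sigma=0$ means $e^{-\sigma}=-\nu$. By (\ref{ident}), $F$ then reduces to $S(k)-k\tau$ with $k=\kappa(\nu)$, which is stationary when $T=\tau$. The critical point is therefore the ray in (\ref{main}). It has $\sigma=\lambda\tau+O(1)$, and the cutoffs equal one near it whenever it lies in the support of $\chi$. At this point
\be
F=-(\alpha+\pi),\qquad \det F''=-e^{-\sigma}\kappa'^2S''(k), \label{crit}
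\ee
where $F''$ is the Hessian in $(\nu,\sigma)$, whose signature is zero.

We now apply the stationary phase theorem (\cite{Hormander}, Theorem 7.7.5) with the large parameter $\Lambda=L\tau$. It states that the $j$-th term of the expansion is $\Lambda^{-1-j}$ times a differential operator of order $2j$, applied to the amplitude at the critical point. The remainder after $p$ terms is at most a constant times $\Lambda^{-p}$ times the $C^{2p}$ norm of the amplitude. The constants are uniform under the bounds on $f$ just established.

The $j$-th derivatives of our amplitude in $(\nu,v)$ are $O(\tau^je^{-\tau v/2})$. They are bounded, so the remainder is negligible. The $j$-th term contributes $O(\sqrt L\,e^{-\sigma/2}(\tau/L)^j)$ to $\Psi_l$, with $\sigma$ taken at the critical point. Since $S''$ is of order $e^{\sigma}$, this is $(\tau/L)^j$ times the envelope. By (\ref{crit}), the leading term is
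\[
\sqrt{\frac{L}{2\pi S''}}\;\frac{G}{\kappa'}\;e^{-iL(\alpha+\pi)} .
\]
With $S''=u^3|\alpha'|$, this completes the proof of (\ref{main}).

Let us see how the QNMs emerge, taking $\chi=1$ near $u_m$. At late times Eqs.~(\ref{SDL}) and (\ref{T}) give
\[
\alpha=\Omega_m\tau+\ba\epsilon+O(\tau\epsilon^2),\qquad
\epsilon=e^{\bb/\ba-\lambda\tau}\left[1+O(\tau e^{-\lambda\tau})\right],
\]
and $u^3|\alpha'|=u_m^2\ba\,\epsilon^{-1}[1+O(\tau\epsilon)]$. In terms of $z=\ba L\,e^{\bb/\ba-\lambda\tau}$, Eq.~(\ref{main}) becomes
\be
\Psi_l=c_0\,e^{-i\omega_0\tau}\left[e^{-iz}+O\!\left(\frac{(1+z^2)\,\tau}{L}\right)\right]+O(L^{-N}). \label{late}
\ee
Expanding $e^{-iz}$ turns the main term into $\sum_n c_ne^{-i\omega_n\tau}$. The frequencies are exactly those of (\ref{eik}) and (\ref{SYG}), and the amplitudes are
\be
c_n=\frac{e^{-i\pi(L+1/4)}}{u_m}\sqrt{\frac{L\,e^{\bb/\ba}}{2\pi\ba}}\;\frac{\left(-i\,\ba L\,e^{\bb/\ba}\right)^n}{n!}. \label{cn}
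\ee
So $\bb$ measures how strongly the modes are excited. The sum of the leading-order overtones is justified once $z^2\tau\ll L$, and at earlier times (\ref{main}) takes its place. The fundamental mode overtakes the first overtone when $z=1$, that is, at
\be
\tau_*=u_m\left[\ba\ln(\ba L)+\bb\,\right].
\ee
Its phase at that moment is $-L[\ba\ln(\ba L)+\bb+\pi]-\pi/4$, a statement that does not depend on the origin of time.

For the Schwarzschild metric, $u_m=\sqrt{27}M$, $\ba=1$ and $e^{\bb}=216(7-4\sqrt3)e^{-\pi}$ \cite{Bozza}. After a shift of the origin of time, (\ref{cn}) then agrees in modulus and phase with $-2i\omega_n\mathcal{B}_{ln}$ at leading order, where $\mathcal{B}_{ln}$ are the excitation factors of \cite{DO2}.

The amplitudes can be written in terms of the observables of \cite{Bozza}. These are the limiting image position $\theta_\infty$, the flux ratio $\tilde r=e^{2\pi/\ba}$, and the separation $\theta_1-\theta_\infty=\theta_\infty e^{(\bb-2\pi)/\ba}$ of the outermost relativistic image. Given the distance to the lens, the first two yield the frequencies \cite{SYG}. The third yields
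\be
\frac{c_{n+1}}{c_n}=-\frac{iL}{n+1}\,\frac{2\pi\tilde r}{\ln\tilde r}\,\frac{\theta_1-\theta_\infty}{\theta_\infty}.
\ee

The frequencies can also be improved. For this part we assume that $W$ and $U$ are analytic near the horizon and infinity, so that the QNMs are defined in the usual way. We regard $y>y_m$ as a function of $u_0=W^{-1/2}$, and use asymptotic flatness in the form $y'(u_0)=1+O(u_0^{-1})$, $y''(u_0)=O(u_0^{-2})$. For fixed $n$, the formula of Iyer and Will \cite{IW} reads
\begin{align}
\omega^2={}&L^2\Omega_m^2-i(2n+1)L\Omega_m\lambda+U_m\nonumber\\
&+\left[(n+\tfrac12)^2+\tfrac14\right]K+\frac{W_3^2}{36W_2^2}+O(L^{-1}), \label{IW}\\
K={}&\frac{W_4}{8W_2}-\frac{5W_3^2}{24W_2^2}.\nonumber
\end{align}
(Barrier-top asymptotics for potentials that are analytic only outside a compact set are justified in \cite{BFRZ2}.) We have to find $K$ and $W_3/W_2$ from $\alpha$.

For $E=k^2-\Omega_m^2<0$, Eq.~(\ref{lowest}) gives $-\pi\nu_0=\int\sqrt{W-k^2}\,dy$, taken between the turning points. Substitute $W=W_m-q^2$. Inversion of the Taylor series shows that the even part of $dy/dq$ is $(\Omega_m\lambda)^{-1}-K(\Omega_m\lambda)^{-3}q^2+O(q^4)$. Hence
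\[
\nu_0=\frac{E}{2\Omega_m\lambda}+\frac{KE^2}{(2\Omega_m\lambda)^3}+O(E^3).
\]
Inserting this in (\ref{structure}), with $E=-2\Omega_m^2\epsilon+O(\epsilon^2)$, we find
\be
K=-\lambda^2\left(1+\ba_1/\ba\right). \label{K}
\ee

The other quantity is not local in $u$. Equation (\ref{legendre}) can be written as
\[
\alpha(u)=2u\int_u^\infty\frac{y'(u_0)-1}{u_0\sqrt{u_0^2-u^2}}\,du_0 ,
\]
and Abel inversion, as in classical scattering theory \cite{Firsov}, gives
\be
y'(u_0)=1-\frac1\pi\int_{u_0}^\infty\frac{u\,\alpha'(u)\,du}{\sqrt{u^2-u_0^2}}. \label{abel}
\ee
Split off from $\alpha'$ the term $-2\ba u_m/(u^2-u_m^2)$. It contributes exactly $\ba u_m/\eta$ to (\ref{abel}), where $\eta=\sqrt{u_0^2-u_m^2}$. The rest of $\alpha'$ is $O(\ln\epsilon)$ near $u_m$ and $O(u^{-2})$ at infinity. By dominated convergence, $y'=\ba u_m/\eta+\Xi+o(1)$ as $\eta\to0$, with
\be
\Xi=1-\frac1\pi\int_{u_m}^\infty\left[\alpha'(u)+\frac{2\ba u_m}{u^2-u_m^2}\right]\frac{u\,du}{\sqrt{u^2-u_m^2}}. \label{Xi}
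\ee
On the other hand, the Taylor series of $W$ gives
\[
y-y_m=\ba\eta-\frac{\ba^2W_3}{6W_2}\,\eta^2+O(\eta^3).
\]
Comparing the two, we obtain
\be
\frac{W_3}{W_2}=-\frac{3\,\Xi}{\ba^2u_m}. \label{W3}
\ee

Equations (\ref{IW}), (\ref{K}) and (\ref{W3}) now yield
\be
\begin{split}
u_m\,\omega={}&L-\frac{i(n+\frac12)}{\ba}+\frac{u_m^2U_m}{2L}\\
&+\frac{1}{8\ba^2L}\left\{\frac{\Xi^2}{\ba^2}-1-\frac{\ba_1}{\ba}\left[(2n+1)^2+1\right]\right\}+O(L^{-2}).
\end{split}\label{post}
\ee
For the Maxwell field $u_m^2U_m=-1/4$, so every term is a lensing quantity. Other fields need the single extra number $U_m$. In the Schwarzschild case $\ba_1=5/18$ \cite{IP}, and (\ref{W3}) gives $\Xi=2\sqrt3/9$. The Maxwell correction is then $-[\frac{5}{36}(n+\frac12)^2+\frac{115}{432}]/L$, in agreement with \cite{DO1}.

For the Maxwell field there is no limit to the order. Equation (\ref{abel}) and analyticity fix $W$ for $y\ge y_m-\rho$, and only these values enter (\ref{WKB}) and (\ref{uniform}). Two black holes with the same deflection function therefore give signals that differ by $O(L^{-N})$ for every $N$, uniformly in time.

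Beyond (\ref{SYG}), however, the strong deflection limit is not enough. Take a smooth bump $\beta(u)\ge0$, not identically zero, supported at impact parameters so large that the rays are only weakly deflected. Let $Y(u_0)$ vanish for large $u_0$ and satisfy
\[
Y'(u_0)=-\frac1\pi\int_{u_0}^\infty\frac{u\,\beta'(u)\,du}{\sqrt{u^2-u_0^2}}.
\]
This function is smooth, and analytic near $u_m$. Put $\tilde y=y+\varepsilon Y(W^{-1/2})$, with the second term switched off smoothly some way inside the photon sphere. Keep $A$ and $C$, and multiply $B$ by $(d\tilde y/dy)^2$.

For small $\varepsilon$ the new metric satisfies all our assumptions. By (\ref{abel}), its deflection angle is $\alpha+\varepsilon\beta$. It therefore has the same strong-deflection expansion to all orders, and the same relativistic images of distant sources. Yet $\Xi$ changes by
\[
-\frac{\varepsilon u_m^2}{\pi}\int\frac{\beta(u)\,du}{(u^2-u_m^2)^{3/2}}\ne0 .
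\]
For all small $\varepsilon\neq0$ this changes $\Xi^2$, and with it the $1/L$ term of the Maxwell frequencies.

We close with the use and the limits of these relations. The three standard strong-lensing observables, together with the distance, predict the frequency, the damping and the excitation of the high-multipole modes in the response to a pulse. The full deflection function predicts the waveform, including the early part that the eikonal overtones do not describe. The relation can also be read backwards, since the instantaneous frequency of (\ref{main}) is $L/u$ and its phase traces out $\alpha(u)$. A test of the lensing--ringdown correspondence at order $1/L$ needs weakly deflected rays as well as relativistic images. All these statements are asymptotic in $l$. We have not estimated the constants in the error terms at $l=2$, and the proof does not cover rotation or multiple or degenerate photon spheres.

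\end{document}
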